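\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[The Majda--Biello system at and below the critical exponent]{The Majda--Biello system on the half-line at and below the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Majda--Biello system couples two KdV equations with dispersion coefficients $1$ and $\alpha>0$. We study it on the half-line with Dirichlet, Neumann and Robin data. For $\alpha=1$ and $\alpha>4$ we prove local well-posedness down to and including the endpoint $H^{-3/4}$, with no condition on the signs of the Robin parameters. For every $\alpha$ we show that no smooth solution map exists below the critical exponent. For $\alpha=4$ we prove that uniqueness itself fails below the critical exponent $3/4$: for every $s<3/4$ there are arbitrarily small data in $H^s$ with two different solutions, both of them limits of smooth solutions. The second solution is produced by a cascade of parametric instabilities that starts at infinite frequency.
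\end{abstract}
\maketitle

\section{Introduction and Results}

This paper concerns the initial-boundary value problem (ibvp) for the real-valued Majda--Biello (MB) system
\begin{subequations}\label{ibvp}
\begin{align}
&\p_tu+\p_x^3u+\p_x(v^2)=0,\qquad \p_tv+\alpha\p_x^3v+\p_x(uv)=0,\qquad x>0,\ 0<t<T,\label{MB}\\
&(u,v)(x,0)=(u_0,v_0)(x),\qquad B_1u=g_1,\qquad B_2v=g_2 .
\end{align}
\end{subequations}
Here $\alpha>0$, $0<T\le1$, and
\[
B_jw=\p_x^{m_j}w(0,t)+m_j\gamma_jw(0,t),\qquad m_j\in\{0,1\},\quad\gamma_j\in\R .
\]
Thus $m_j=0$ is the Dirichlet condition, and $m_j=1$ is the Robin condition (Neumann if $\gamma_j=0$). The two components may carry different conditions. The data $d=(u_0,v_0,g_1,g_2)$ are measured in
\[
\cD^s_T=H^s(\R^+)\times H^s(\R^+)\times H^{(s+1-m_1)/3}(0,T)\times H^{(s+1-m_2)/3}(0,T),
\]
where Sobolev spaces on intervals are defined by restriction.

The system was derived in \cite{MB} to describe the interaction of barotropic and baroclinic Rossby waves. On the line it conserves $\int(\frac12u^2+v^2)$ and $\int(\frac12u_x^2+\alpha v_x^2-uv^2)$. Its critical exponent is
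\[
s_c(\alpha)=\begin{cases}0,&0<\alpha<4,\ \alpha\ne1,\\ -\frac34,&\alpha=1\text{ or }\alpha>4,\\ \frac34,&\alpha=4.\end{cases}
\]
Himonas and Yan \cite{HY} proved that the Dirichlet, Neumann and Robin problems are locally well-posed, with Lipschitz dependence on the data, for $s_c(\alpha)\le s<\frac32$, with two exceptions. The value $s=-\frac34$ is excluded, and $s\ge0$ is required if a Robin parameter is positive. (For Dirichlet data one also assumes $s\neq\frac12$, and compatibility at the corner if $s>\frac12$.) They also showed that their bilinear estimates fail for $s<s_c(\alpha)$, which leaves open whether the ibvp is ill-posed there. We remove both exceptions, and then study the range $s<s_c(\alpha)$.

We first define the solution spaces. Put $\cL_a=\p_t+a\p_x^3$ and $S_a(t)=e^{-at\p_x^3}$. For dyadic $N,L\ge1$ let $w_{N,L}$ be the part of $w$ with frequency $\la\xi\ra\sim N$ and modulation $\la\tau-a\xi^3\ra\sim L$. Set
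\[
\|w\|_{X^s_a}^2=\sum_NN^{2s}\Big(\sum_LL^{1/2}\|w_{N,L}\|_{L^2}\Big)^2,
\]
and define $Y^s_a$ in the same way with $L^{-1/2}$ in place of $L^{1/2}$. Fix an even $\psi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. We use it as a time cutoff, and we let $P$ be the multiplier with symbol $\psi(\xi)$. The space $Z^s_a$ is the closure of the Schwartz class in the norm
\begin{equation}\label{Z}
\|w\|_{Z^s_a}=\|w_x\|_{X^{s-1}_a}+\|Pw\|_{L^2_xL^\infty_t}+\|Pw\|_{L^2_xH_t^{(s+1)/3}}+\|w_x\|_{L^\infty_xH_t^{s/3}},
\end{equation}
and $Z^s_a(T)$ is the space of restrictions to $\R^+\times(0,T)$.

\begin{theorem}[Well-posedness up to the endpoint]\label{wp}
Let $\alpha=1$ or $\alpha>4$, let $-\frac34\le s\le0$, and let $B_1,B_2$ be arbitrary. For $R>0$ put
\[
T_0=\min\big\{T,\ c\,(1+R^2+|\gamma_1|+|\gamma_2|)^{-3}\big\},\qquad c=c(\alpha,s)>0 .
\]
If $\|d\|_{\cD^s_T}<R$, then \eqref{ibvp} has exactly one solution in $Z^s_1(T_0)\times Z^s_\alpha(T_0)$. This space embeds in $C([0,T_0];H^s(\R^+))^2$, and the solution is a real-analytic function of $d$.
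\end{theorem}

Together with \cite{HY}, this reaches $s_c(\alpha)$ for every $\alpha$ and every Robin parameter.

Call a solution of \eqref{MB} \emph{regular} if it lies in $C^\infty([0,T];H^r(\R^+))^2$ for all $r$. A \emph{solution map} is any map, defined near $0$ in $\cD^s_T$, that sends the data of each regular solution in its domain to that solution.

\begin{theorem}[No smooth solution map below $s_c$]\label{smooth}
Let $\alpha>0$ and $s<s_c(\alpha)$, and let $T,B_1,B_2$ be arbitrary. No solution map with values in $C([0,T];H^s(\R^+))^2$ is of class $C^3$. If $\alpha\le4$ and $\alpha\neq1$, none is of class $C^2$.
\end{theorem}

Lack of smoothness does not exclude well-posedness. For instance, KdV on the line has the same exponent $-\frac34$ but is well-posed in $H^{-1}$ \cite{KV}. Our main result shows that for $\alpha=4$ there is no such gap.

\begin{theorem}[Non-uniqueness for $\alpha=4$]\label{nonu}
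Let $\alpha=4$ and $s<\frac34$, and let $T,B_1,B_2$ be arbitrary. Every neighborhood of $0$ in $\cD^s_T$ contains a datum $d=(u_0,0,0,0)$ for which \eqref{ibvp} has two solutions in $C([0,T];H^s(\R^+)\cap L^2(\R^+))^2$, one with $v\equiv0$ and one with $v\not\equiv0$. Each of them is the limit, locally uniformly on $[0,\infty)\times[0,T]$, of regular solutions with zero boundary data whose initial data converge to $(u_0,0)$ in $H^s(\R^+)^2$.

In particular, no solution map is continuous, even as a map into distributions.
\end{theorem}

So for $\alpha=4$ the exponent $\frac34$ is the exact threshold for well-posedness in the sense of Hadamard. For $\alpha\ne4$ we do not decide whether a merely continuous solution map exists below $s_c(\alpha)$.

The mechanism behind Theorem \ref{nonu} is the following. When $\alpha=4$, a wave in $u$ of frequency $2N$ travels together with a wave in $v$ of frequency $N$. The first can amplify the second by any prescribed power of $N$ in time $N^{-\ve}$, while being small in $H^s$ for $s<\frac34-\ve$. Two more waves in $u$ then convert a fraction $N^{-8-}$ of the amplified wave into a prescribed profile of much lower frequency. That profile is amplified in turn, and the used waves leave the half-line. Infinitely many such steps fit into a short time, and so $v$ can grow out of zero.

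Theorem \ref{wp} rests on the next two results. Write $\cI_aF=\psi(t)\int_0^tS_a(t-t')F(t')\,dt'$.

\begin{theorem}[Linear estimates]\label{lin}
Let $a\ge1$, $-\frac34\le s\le0$ and $m\in\{0,1\}$.
\begin{itemize}
\item[(i)] $Z^s_a$ embeds in $C_b(\R_t;H^s_x)$, and $\p_x^m$ maps it boundedly into $C_b(\R_x;H_t^{(s+1-m)/3})$. Also $\|\psi S_a(t)\phi\|_{Z^s_a}\lesssim\|\phi\|_{H^s}$.
\item[(ii)] There is a bounded linear operator $\cW_{a,m}:H^{(s+1-m)/3}(\R)\to Z^s_a$ such that $w=\cW_{a,m}h$ satisfies
\begin{equation}\label{pure}
\cL_aw=0\ \text{ on }\R^+\times(0,1),\qquad w(\cdot,0)=0\ \text{ on }\R^+,\qquad \p_x^mw(0,\cdot)=h\ \text{ on }(0,1).
\end{equation}
\item[(iii)] Problem \eqref{pure} has no other solution in $Z^s_a(1)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Bilinear estimates]\label{bil}
Let $\alpha=1$ or $\alpha>4$, let $-\frac34\le s\le0$, and let $(a,a_1,a_2)$ be a permutation of $(1,\alpha,\alpha)$. For Schwartz functions $f,g$,
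\[
\|\cI_a\p_x(fg)\|_{Z^s_a}\lesssim\|f\|_{Z^s_{a_1}}\|g\|_{Z^s_{a_2}} .
\]
\end{theorem}

We now describe earlier work. The MB system on the line was studied by Oh \cite{O}, Yang and Zhang \cite{YZ}, Yang, Li and Zhang \cite{YLZ}, and Yang \cite{Y}. These papers identify $s_c(\alpha)$ as the threshold for smooth dependence, and Theorem \ref{smooth} transfers that obstruction to the half-line. Ellis \cite{E} treated the Dirichlet problem for $0<\alpha<1$ before \cite{HY}.

For KdV on the line, the endpoint $H^{-3/4}$ was reached by iteration by Guo \cite{G} and Kishimoto \cite{Ki}. The $\ell^1$ sum over modulations, the norm $L^2_xL^\infty_t$ at low frequency and the use of the $L^4_xL^\infty_t$ estimate are taken from \cite{G}. On the half-line, the range $s>-\frac34$ for KdV is due to Holmer \cite{H} and to Bona, Sun and Zhang \cite{BSZ}, whose Laplace transform formula we use.

Two recent papers are closest to Theorem \ref{wp}. Cavalcante \cite{C} reached $s=-\frac34$ for the KdV Dirichlet problem, with uniqueness of the fixed point of his integral equation. The extension with a vanishing moment in Lemma \ref{layer} is a variant of his. Gallego and Kwak \cite{GK} treat scalar equations of KdV type with any Robin parameter; for KdV their range is $s>-\frac34$. Theorem \ref{wp} adds Neumann and Robin data at the endpoint, unequal dispersions, and uniqueness in the whole solution class. Taking $\alpha=1$ and $u=v$, it applies to KdV as well.

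We know of no earlier result like Theorem \ref{nonu} for this system. The idea of obtaining non-uniqueness from lacunary data through a cascade from infinite frequency comes from the work of Coiculescu and Palasek \cite{CP} on the Navier--Stokes equations; see also \cite{CDP}. The use of high-order approximate solutions in instability proofs goes back to Grenier \cite{Gr}, and the weighted estimates of Section \ref{s:nonu} are in the spirit of Kato \cite{Ka}. Non-unique weak solutions of periodic generalized KdV equations were constructed by convex integration in \cite{GMPR}.

\smallskip\noindent\emph{Organization.} Section \ref{s:lin} proves the linear estimates, Section \ref{s:wp} deduces Theorem \ref{wp}, and Section \ref{s:bil} proves the bilinear estimates. Theorem \ref{smooth} is proved in Section \ref{s:smooth}. Section \ref{s:step} constructs one step of the cascade, and Section \ref{s:nonu} proves Theorem \ref{nonu}.

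\section{Linear estimates -- proof of Theorem \ref{lin}}\label{s:lin}

We use the following standard facts (see \cite{G,Ki}). With $\psi$ replaced by any function in $C_c^\infty(\R)$,
\begin{equation}\label{std}
\|\psi S_a\phi\|_{X^s_a}\lesssim\|\phi\|_{H^s},\qquad\|\cI_aF\|_{X^s_a}\lesssim\|F\|_{Y^s_a},\qquad\|\psi w\|_{X^s_a}\lesssim\|w\|_{X^s_a}.
\end{equation}
Also $X^s_a\subset C_b(\R_t;H^s)$. If $w$ has frequency $|\xi|\sim N\ge1$, the local smoothing and maximal function estimates of \cite{KPV} give
\begin{equation}\label{kpv}
N\|w\|_{L^\infty_xL^2_t}+N^{-1/4}\|w\|_{L^4_xL^\infty_t}\lesssim\|w\|_{X^0_a}.
\end{equation}
Multiplication by $1_{t>0}$ is bounded on $H^r(\R)$ for $|r|<\frac12$ \cite{JK}. By Bernstein's inequality in $t$, the first three terms of \eqref{Z} are $\lesssim\|w\|_{X^s_a}$. Multiplication by a function in $C_c^\infty(\R_t)$ is bounded on $Z^s_a$.

Throughout the paper, $\zeta$ is a smooth function equal to $1$ on $[-1,\infty)$ and to $0$ on $(-\infty,-2]$, and $\omega\in C_c^\infty(-2,-1)$ is real with $\int\omega=1$.

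\subsection{The reduced pure ibvp}

\begin{lemma}\label{layer}
Let $|s|\le1$, and let $\rho(\tau)$ be smooth with $\operatorname{Re}\rho\sim|\rho|\sim\la\tau\ra^{1/3}$. Put
\[
E(x,\tau)=\zeta(|\rho|x)e^{-\rho x}-c(\tau)\omega(|\rho|x),
\]
where $c(\tau)$ is chosen so that $\int E\,dx=0$. Then $\mathcal Ek=\int e^{i\tau t}E(x,\tau)k(\tau)\,d\tau$ satisfies
\[
\|\mathcal Ek\|_{X^s_a}+\|\p_x\mathcal Ek\|_{L^\infty_xH_t^{s/3}}\lesssim\|\la\tau\ra^{(s+1)/3}k\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The second bound follows from $|\p_xE|\lesssim|\rho|$. The functions $E(\cdot/|\rho|,\tau)$ have mean zero and form a bounded subset of the Schwartz space. Hence
\[
|\widehat E(\xi,\tau)|\lesssim|\rho|^{-1}\min\{|\xi/\rho|,\ |\xi/\rho|^{-10}\}.
\]
Let $c_M$ be the norm of $\la\tau\ra^{(s+1)/3}k$ in $L^2(\la\tau\ra\sim M^3)$. The part of $\mathcal Ek$ with $\la\tau\ra\sim M^3$ and $\la\xi\ra\sim N$ has modulation $\lesssim\max(M,N)^3$. Its $X^s_a$ norm is therefore at most a constant times
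\[
N^s\max(M,N)^{3/2}\,N^{1/2}M^{-s-2}\min\{N/M,(M/N)^{10}\}\,c_M\le\min\{N/M,M/N\}^{1/2}c_M .
\]
Schur's test finishes the proof.
\end{proof}

To prove (ii), take
\[
\rho=\Big(\frac{1+i\tau}{a}\Big)^{1/3},\qquad k=\frac{(-\rho)^{-m}}{2\pi}\,\big(1_{t>0}e^{-t}h\big)^{\wedge},\qquad\cW_{a,m}h=\psi(t)e^t\,\mathcal Ek,
\]
with the principal root. Since $|s+1-m|/3<\frac12$, Lemma \ref{layer} shows that $\cW_{a,m}$ is bounded. For $x\ge0$ we have $E=e^{-\rho x}$, so the equation and the boundary condition hold. The function $e^{-\rho x}k(\tau)$ extends holomorphically to $\operatorname{Im}\tau<0$ with polynomial bounds. By the Paley--Wiener theorem, $\cW_{a,m}h=0$ for $x>0$, $t<0$, and hence also at $t=0$ by continuity in $H^s$.

\subsection{Traces}
By Bernstein's inequality, $Pw$ satisfies the bounds in (i), and $(1-P)w\in X^s_a$. Let $w_N$ be a dyadic piece of $(1-P)w$, let $c_N=\|w_N\|_{X^s_a}$, and let $w_N^M$ be its part with $\la\tau\ra\sim M^3$. For $M\sim N$ use \eqref{kpv}. Otherwise the modulation is $\sim\max(M,N)^3$, and we use Bernstein's inequality in $x$. This gives
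\begin{equation}\label{tr}
\|\p_x^mw_N^M\|_{L^\infty_xH_t^{(s+1-m)/3}}\lesssim c_N\begin{cases}(N/M)^{m+1/2-s},&M\ge N,\\ (M/N)^{s+1-m},&M\le N.\end{cases}
\end{equation}
For $m=0$, Schur's test gives the trace bound in (i). For $m=1$ that bound is part of \eqref{Z}. Continuity follows by density.

Let $\Pi$ be the Fourier projection onto $\{|\xi|\ge1,\ |\tau|\le|\xi|^3/16\}$. On this set $|\tau-a\xi^3|\sim|\xi|^3$. The operator $1-\Pi$ removes the terms $M\ll N$ from \eqref{tr}, and so
\begin{equation}\label{neu}
\|w_x\|_{L^\infty_xH_t^{s/3}}\lesssim\|w_x\|_{X_a^{s-1}}+\|\Pi w_x\|_{L^\infty_xL^2_t}.
\end{equation}
For $w=\psi S_a\phi$ the last term is $\lesssim\|\phi\|_{H^s}$, because $\widehat\psi$ decays rapidly. This proves (i).

\subsection{Uniqueness}
Let $w\in Z^s_a$ satisfy \eqref{pure} with $h=0$. Then $1_{t>0}w$ solves the equation on $\R^+\times(-\infty,1)$. It belongs to $C^1(\R_x;H_t^{s/3})$, and $s/3>-\frac12$, so its boundary value vanishes on $(-\infty,1)$. Mollify it in $t$. By the equation, the result $\tilde w$ is smooth in $t$ with values in every $H^r(\R^+)$. The function $z=\p_x^m\tilde w$ vanishes at $x=0$ and for early times, and
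\[
\frac d{dt}\int_0^\infty z^2dx=-a\,z_x(0,t)^2\le0 .
\]
Thus $z=0$, so $\tilde w=0$, and (iii) follows. \qed

\section{Proof of well-posedness}\label{s:wp}

We have $\p_x(fg)=\cL_a\cI_a\p_x(fg)$ for $|t|<1$, and the norms \eqref{Z} are translation invariant. By Theorem \ref{bil}, $\p_x(fg)$ therefore extends continuously to a distribution-valued map on $Z^s_{a_1}\times Z^s_{a_2}$. This extension is the limit of the corresponding expressions for mollifications of $f$ and $g$. So on an open set it depends only on the restrictions of $f$ and $g$ to that set. This gives the meaning of \eqref{MB} in Theorem \ref{wp}. The initial and boundary values are those of Theorem \ref{lin}(i).

\smallskip\noindent\textbf{Existence.}
Extend the data to $\R$ by the extensions of minimal norm, which are linear. Put
\[
G_1=\psi S_1u_0-\cI_1\p_x(v^2),\qquad G_2=\psi S_\alpha v_0-\cI_\alpha\p_x(uv),
\]
and consider the equations
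\begin{equation}\label{fix}
\begin{aligned}
u&=G_1+\cW_{1,m_1}\big[g_1-\p_x^{m_1}G_1(0,\cdot)-m_1\gamma_1u(0,\cdot)\big],\\
v&=G_2+\cW_{\alpha,m_2}\big[g_2-\p_x^{m_2}G_2(0,\cdot)-m_2\gamma_2v(0,\cdot)\big].
\end{aligned}
\end{equation}
By Theorems \ref{lin} and \ref{bil}, the right side is the sum of a bounded linear function of $d$, a linear function of $(u,v)$ of norm $O(|\gamma_1|+|\gamma_2|)$, and a bounded quadratic function of $(u,v)$. If $d,\gamma_1,\gamma_2$ are small, it is a contraction on a small ball of $Z^s_1\times Z^s_\alpha$. The fixed point is analytic in $d$ and solves \eqref{ibvp} for $0<t<1$.

For the general case let $w^\kappa(x,t)=\kappa^2w(\kappa x,\kappa^3t)$ with dyadic $\kappa\le\frac12$. This scaling preserves \eqref{MB}. It replaces $\gamma_j$ by $\kappa\gamma_j$, and it multiplies the norm of the extended data by at most $\kappa^{1/2}$. It is also an isomorphism of $Z^s_a$, because $P$ and its rescaled version differ by a multiplier supported away from $\xi=0$. Choosing $\kappa$ to be a small multiple of $(1+R^2+|\gamma_1|+|\gamma_2|)^{-1}$ gives existence and analyticity on $(0,T_0)$.

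\smallskip\noindent\textbf{Uniqueness.}
We claim that
\begin{equation}\label{small}
\|\psi w^\kappa\|_{Z^s_a}\lesssim\kappa^{1/4}\|w\|_{Z^s_a}.
\end{equation}
The scaling preserves the $L^2_{x,t}$ norm, and $\|\psi(w_{N,L})^\kappa\|_{X^0_a}\lesssim(\kappa^3L)^{1/2}\|w_{N,L}\|_{L^2}$. For $\kappa^3L\ge1$ this is \eqref{std}. For $\kappa^3L<1$, write $(w_{N,L})^\kappa$ as an integral of the waves $e^{i\sigma t}S_a(t)\phi_\sigma$ over $|\sigma|\lesssim\kappa^3L$ and use Cauchy--Schwarz. Summing, we find that $\psi((1-P)w)^\kappa$ and $\psi\p_x(Pw)^\kappa$ are $O(\kappa^{3/4})$ in $X^s_a$. Next, $(Pw)^\kappa$ is $O(\kappa^{3/2})$ in $L^2_xL^\infty_t$ and $O(\kappa^{s+1})$ in $L^2_x\dot H_t^{(s+1)/3}$. The last term of \eqref{Z} gains $\kappa^{3/2+s}$. This proves \eqref{small}.

Take two solutions with the same data. After rescaling, \eqref{small} allows us to assume that both have small extensions from $\R^+\times(0,1)$, and that the $\gamma_j$ are small. By Theorem \ref{lin}(iii), formula \eqref{fix} holds on this strip for any choice of extensions. So the difference of the two solutions has norm in $Z^s_1(1)\times Z^s_\alpha(1)$ at most half of itself, and it vanishes. Thus the solutions agree for a short time. Continuity in $H^s$ and translation in time extend this to $[0,T_0]$. \qed

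\section{Proof of the bilinear estimates}\label{s:bil}

Put $a_0=a$, and consider frequencies with $\xi_0+\xi_1+\xi_2=0$ and $|\xi_j|\sim N_j$. Let $N$ be the largest and $M$ the smallest of the $N_j$. The identity
\begin{equation}\label{res}
\xi^3+\alpha\eta^3+\alpha\eta'^3=-\tfrac14\xi\big[(\alpha-4)\xi^2+3\alpha(\eta-\eta')^2\big],\qquad\xi+\eta+\eta'=0,
\end{equation}
shows that $|\sum a_j\xi_j^3|\gtrsim MN^2$ when $\alpha>4$. For $\alpha=1$ the left side of \eqref{res} is $3\xi\eta\eta'$, and the same bound holds. So the largest of the three modulations $L_j$ is $\gtrsim MN^2$.

Let $F_j\ge0$ have $L^2$ norm one and be supported where $|\xi_j|\sim N_j$ and $|\tau_j-a_j\xi_j^3|\lesssim L_j$. Let $J$ be the integral of $F_0F_1F_2$ over $\sum(\xi_j,\tau_j)=0$. For $i\ne j$ we have
\begin{align}
J&\lesssim(L_iL_j/\mu)^{1/2}&&\text{if }|a_i\xi_i^2-a_j\xi_j^2|\ge\mu\text{ on the domain of integration},\label{J1}\\
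J&\lesssim(L_iL_j)^{3/8}N^{-1/4}&&\text{if }M\sim N.\label{J2}
\end{align}
Indeed, by Cauchy--Schwarz, $J^2\lesssim\min(L_i,L_j)\,\Lambda$. Here $\Lambda$ bounds the measure of the set of $\xi_i$ for which, with $\xi_i+\xi_j$ fixed, $h=a_i\xi_i^3+a_j\xi_j^3$ lies in an interval of length $\max(L_i,L_j)$. Since $h'=3(a_i\xi_i^2-a_j\xi_j^2)$, we get \eqref{J1}. The derivatives $h'$ and $h''=6(a_i\xi_i+a_j\xi_j)$ vanish together only if one of the three frequencies vanishes. So if $M\sim N$, then $|h'|\gtrsim N^2$ or $|h''|\gtrsim N$ at each point. This gives $\Lambda\lesssim(\max(L_i,L_j)/N)^{1/2}$, and \eqref{J2} follows.

If $M\ll N$, then \eqref{J1} holds with $\mu\sim N^2$ for a low and a high frequency, and with $\mu\sim MN$ for the two high frequencies.

\subsection{The first term of the norm}
By \eqref{std} it suffices to bound $\p_x^2(fg)$ in $Y_a^{s-1}$. For a dyadic piece $g_N$ of $(1-P)g$, \eqref{kpv} gives
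\begin{equation}\label{lh}
\|Pf\,g_N\|_{L^2}\lesssim N^{-1}\|Pf\|_{L^2_xL^\infty_t}\|g_N\|_{X^0_{a_2}},\qquad\|Pf\,Pg\|_{L^2}\lesssim\|Pf\|_{L^2_xL^\infty_t}\|Pg\|_{L^2}.
\end{equation}
Since $L^2\subset Y^0_a$, this handles all terms containing $Pf$ or $Pg$.

From now on let $f,g$ have frequencies $N_1,N_2\ge1$ and norm one in $X^0_{a_1}$, $X^0_{a_2}$. Let $(fg)_K$ be the part of $fg$ with $|\xi|\sim K$, where $K=N_0\in2^{\mathbb Z}$. We claim that
\begin{equation}\label{dy}
\|(fg)_K\|_{Y^0_a}\lesssim\begin{cases}N^{-7/4},&M\sim N,\\ M^{-1}N^{-3/2}\log(2N),&M=\min(N_1,N_2)\ll N,\\ K^{-1}N^{-3/2}\log(2+K),&M=K\ll N.\end{cases}
\end{equation}
By the $\ell^1$ structure of the norms we may assume that $f,g$ have single modulations $L_1,L_2$, so that their $L^2$ norms are $L_1^{-1/2},L_2^{-1/2}$. In each term apply \eqref{J1} or \eqref{J2} to the two smaller modulations.
\begin{itemize}
\item If $L_0$ is the largest, the sum over $L_0\gtrsim MN^2$ is $\lesssim N^{-7/4}$ in the first case, and $\lesssim(MN^2)^{-1/2}(MN)^{-1/2}$ in the other two.
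\item If $L_1$ is the largest, the sum over $L_0\le L_1$ is $\lesssim L_1^{-1/2}N^{-1/4}$ in the first case, and $\lesssim L_1^{-1/2}\mu^{-1/2}\log(2L_1)$ in the other two. In the third case $\mu\sim N^2$, and $K^{-1/2}N^{-2}\log(2N)\lesssim K^{-1}N^{-3/2}\log(2+K)$.
\end{itemize}
The case of $L_2$ is symmetric, so \eqref{dy} holds. Multiply \eqref{dy} by the weight $K^2\la K\ra^{s-1}(N_1N_2)^{-s}$. Since $s\ge-\frac34$, the three cases give
\[
1,\qquad N^{-1/2}\log(2N),\qquad K\la K\ra^{-7/4}\log(2+K).
\]
The first is summed by Cauchy--Schwarz, the second directly, and the third first in $K$ and then by Cauchy--Schwarz in $N_1\sim N_2$.

\subsection{The low frequency terms}
We bound $\cI_aP\p_x(fg)$ in $L^2_xL^\infty_t\cap L^2_xH_t^{(s+1)/3}$. Inputs of bounded frequency are covered by \eqref{lh}. So it suffices to obtain the bound $N^{2s}$ when $N_1\sim N_2\sim N\gg1$. First,
\begin{equation}\label{star}
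\|P(Fg)\|_{Y^0_a}\lesssim N^{-1/2}\|F\|_{L^2}\qquad\text{for every }F\in L^2 .
\end{equation}
Indeed, $\|Fg\|_{L^2_tL^1_x}\lesssim\|F\|_{L^2}$, and $\|Fg\|_{L^2_xL^1_t}\lesssim N^{-1}\|F\|_{L^2}$ by \eqref{kpv}. By Bernstein's inequality the modulation $L$ contributes $\min(L^{-1/2},N^{-1})\|F\|_{L^2}$, and we sum over $L$.

The part of $f$ with modulation above $N^2$ has $L^2$ norm $\lesssim N^{-1}$. By \eqref{star} it contributes $N^{-3/2}\le N^{2s}$, and the same holds for $g$. So assume that both modulations are at most $N^2$. Then $\|\cL_{a_1}f\|_{L^2}+\|\cL_{a_2}g\|_{L^2}\lesssim N$.

Let $\cB$ be the bilinear multiplier with symbol $\psi(\xi)n(\xi_1,\xi_2)$, where now $\xi=\xi_1+\xi_2$ and
\begin{equation}\label{n}
n(\xi_1,\xi_2)=\frac{\xi}{a_1\xi_1^3+a_2\xi_2^3-a\xi^3}.
\end{equation}
The function $n$ is homogeneous of degree $-2$ and smooth near $\xi_1=-\xi_2\ne0$. (If $a_1=a_2$, the factor $\xi$ cancels.) By Fourier inversion, $\cB(f,g)$ is $N^{-2}$ times an average, against a fixed Schwartz kernel, of $P$ applied to products of $x$-translates of $f$ and $g$. Comparing symbols, we get
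\[
\cI_aP\p_x(fg)=\psi\,\cB(f,g)-\psi S_a(t)\big[\cB(f,g)|_{t=0}\big]-\cI_a\big[\cB(\cL_{a_1}f,g)+\cB(f,\cL_{a_2}g)\big].
\]
In $X^0_a$ the second term is $O(N^{-2})$, and the third is $O(N^{-3/2})$ by \eqref{star}. By \eqref{kpv},
\[
\|\cB(f,g)\|_{L^2_xL^\infty_t}\lesssim N^{-2}\|f\|_{L^4_xL^\infty_t}\|g\|_{L^4_xL^\infty_t}\lesssim N^{-3/2}.
\]
Finally, $\cB(f,g)$ has $L^2$ norm $O(N^{-2})$ and time frequency $O(N^3)$. So its norm in $L^2_xH_t^{(s+1)/3}$ is $\lesssim N^{s-1}\le N^{2s}$.

\subsection{The Neumann trace}
For general $f,g$ let $w=\cI_a\p_x(fg)$. By \eqref{neu} it remains to bound $\Pi w_x$ in $L^\infty_xL^2_t$. We have $\cL_aw=\p_x(\psi fg)+R$, where $R$ is $w$ with $\psi$ replaced by $\psi'$. The first subsection bounds $R_x$ in $X_a^{s-1}$. Dividing by the symbol of $\cL_a$ and using Bernstein's inequality,
\[
\|\Pi w_x\|_{L^\infty_xL^2_t}\lesssim\sum_{K\ge1}\Big(K^{-1/2}\|\Pi(\psi fg)_K\|_{L^2}+K^{-3/2}\|\Pi R_K\|_{L^2}\Big).
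\]
The terms with $R$ are summable. Absorb $\psi$ into $f$. The terms with $Pf$ or $Pg$ are summable by \eqref{lh}. For normalized dyadic pieces we claim that
\begin{equation}\label{ell}
\|\Pi(fg)_K\|_{L^2}\lesssim KN^{-2}.
\end{equation}
The sum over $K$, with the weight $(N_1N_2)^{-s}$, is then $\lesssim(\min(N_1,N_2)/N)^{3/4}$, and Schur's test completes the proof of Theorem \ref{bil}.

If $N_1\not\sim N_2$, then $K\sim N$, and \eqref{ell} follows from \eqref{J1}. Let $N_1\sim N_2$, and fix a small $c>0$. If $f$ has modulation $\ge cKN^2$, Bernstein's inequality in $t$ and \eqref{kpv} give
\[
\|\Pi(fg)_K\|_{L^2}\lesssim K^{3/2}\|f\|_{L^2}\|g\|_{L^\infty_xL^2_t}\lesssim KN^{-2},
\]
and likewise for $g$. Otherwise $|a_1\xi_1^3+a_2\xi_2^3|\le|\xi|^3/16+2cKN^2$. This is impossible for $K\ll N$, since then $|a_1\xi_1^3+a_2\xi_2^3|\gtrsim KN^2$. So $K\sim N$. If, say, $|\xi_2|\ge|\xi_1|$, then $a_2\xi_2^2|\xi|\ge|\xi|^3/4$. The identity
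\[
\xi_1(a_1\xi_1^2-a_2\xi_2^2)=a_1\xi_1^3+a_2\xi_2^3-a_2\xi_2^2\xi
\]
now shows that \eqref{J1} applies with $\mu\sim N^2$. This proves \eqref{ell}. \qed

\section{Counterexamples to smooth dependence -- proof of Theorem \ref{smooth}}\label{s:smooth}

Let $\phi$ be real, with $\widehat\phi$ bounded and compactly supported. Solve the MB system on the line with data $(0,\ve\phi)$. By the energy method, for small $\ve$ the solution exists on $[0,T]$ and equals
\[
(\ve^2u_2,\ \ve v_1+\ve^3v_3)+O(\ve^4)\quad\text{in every }C^1([0,T];H^r).
\]
Here $v_1=S_\alpha\phi$, $\cL_1u_2=-\p_x(v_1^2)$ and $\cL_\alpha v_3=-\p_x(u_2v_1)$, and $u_2,v_3$ vanish at $t=0$.

Translate this solution to the right by $R$ and restrict it to $x>0$. We get a regular solution with data $\ve d_1+\ve^2d_2+\ve^3d_3+O(\ve^4)$. As $R\to\infty$, the boundary values tend to zero in $H^1(0,T)$. Hence $d_2,d_3\to0$ and $\limsup\|d_1\|\le\|\phi\|_{H^s}$. Suppose that a solution map is $C^k$. Compare the coefficients of $\ve^k$, and use $\|f\|_{H^s(-R,\infty)}\to\|f\|_{H^s(\R)}$. We obtain, uniformly in $\phi$ and $t\in[0,T]$,
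\begin{equation}\label{pic}
\|u_2(t)\|_{H^s(\R)}\lesssim\|\phi\|_{H^s}^2\ \ \text{if }k=2,\qquad\|v_3(t)\|_{H^s(\R)}\lesssim\|\phi\|_{H^s}^3\ \ \text{if }k=3 .
\end{equation}
These bounds fail by computations of the kind made in \cite{O,YLZ}, which we include. Fix a small $t>0$ and let $N\to\infty$.

\smallskip\noindent\textbf{The case $\alpha\le4$, $\alpha\ne1$.}
There are nonzero real numbers $r_1,r_2$ with $r_1+r_2=1$ and $\alpha(r_1^3+r_2^3)=1$. Let $\widehat\phi$ be the indicator of the union of the intervals $|\xi\pm r_jN|\le\nu$, where $\nu=N^{-2}$ if $\alpha<4$ and $\nu=N^{-1/2}$ if $\alpha=4$. Let $|\xi-N|\le\nu/2$. The phase $\alpha\xi_1^3+\alpha\xi_2^3-\xi^3$ is $O(1)$ for the pairs near $(r_1N,r_2N)$ and $(r_2N,r_1N)$, and it has size $N^3$ for any other pair. Hence $|\widehat u_2(\xi,t)|\gtrsim N\nu$, and
\[
\|u_2(t)\|_{H^s}/\|\phi\|_{H^s}^2\gtrsim N^{1-s}\nu^{1/2}=N^{s_c(\alpha)-s}\to\infty .
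\]

\smallskip\noindent\textbf{The case $\alpha=1$ or $\alpha>4$.}
Let $\widehat\phi$ be the indicator of $|\xi\pm N|\le\nu=N^{-1/2}$. Let $\mathcal N$ be the bilinear multiplier with symbol \eqref{n} for $(a,a_1,a_2)=(1,\alpha,\alpha)$. Then $u_2=-\mathcal N(v_1,v_1)+S_1(t)\mathcal N(\phi,\phi)$.

Let $|\xi-N|\le\nu/2$. The first term contributes to $\widehat v_3$ through the permutations of $(N,N,-N)$, with the phase $-3\alpha(\xi_1+\xi_2)(\xi_2+\xi_3)(\xi_1+\xi_3)=O(1)$. Its symmetrized symbol is
\[
\frac1{3N^2}\Big(\frac1{\alpha-4}+\frac2{3\alpha}+o(1)\Big),
\]
and the constant in parentheses is not zero. So this contribution has size $N^{-1}\nu^2$. In the second term, if $\eta$ is the frequency of $\mathcal N(\phi,\phi)$, the phase is $\gtrsim|\eta|N^2$ by \eqref{res}. Its contribution is $O(N^{-3}\nu\log N)$. Therefore
\[
\|v_3(t)\|_{H^s}/\|\phi\|_{H^s}^3\gtrsim N^{-2s-1}\nu=N^{-2s-3/2}\to\infty .
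\]
In both cases \eqref{pic} fails. \qed

\section{One step of the cascade for $\alpha=4$}\label{s:step}

In this section $\alpha=4$ and $x\in\R$. Fix $0<\ve\le\frac1{10}$ and the constants
\[
\delta=\ve/10,\qquad D=8+\delta,\qquad A=30(D+25)/\delta,\qquad M=A+100 .
\]
For a large parameter $N$ put
\[
\ell=N^{1/2},\qquad K=N^{\delta/10},\qquad\lambda=AN^\ve\log N,\qquad J=[t_-,t_+]=[-N^{-\ve},\ 30N^{-3/2}].
\]
Then $e^{\lambda t_-}=N^{-A}$ and $e^{\lambda t_+}\le2$. An \emph{Airy solution} is a solution of $\cL_1U=0$. A quantity is \emph{negligible} if it is $O(N^{-j})$ for every $j$, together with any fixed number of derivatives.

The input of the step is a real profile $F\in C_c^\infty(0,K)$ and a real Airy solution $V$ such that
\begin{equation}\label{input}
|\p^jF|\le C_jK^j,\qquad\la x/K\ra^i|\p_x^jV|\le C_{ij}K^j\quad\text{on }\R\times J,\qquad i,j\ge0 .
\end{equation}
Implicit constants may depend on $\ve$ and on the constants in \eqref{input}, but not on $N$.

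\subsection{The waves in $u$}
Let $\eta_{1,2}=(1\pm\sqrt5)/2$ and $c_j=3\eta_j^2$. Then
\begin{equation}\label{gold}
\eta_1+\eta_2=1,\qquad\eta_1^3+\eta_2^3=4,\qquad\eta_1^{-2}+\eta_2^{-2}=3,\qquad1<c_2<c_1<8 .
\end{equation}
So the phases $\theta_j=\eta_jNx+\eta_j^3N^3t$ add up to $\theta=Nx+4N^3t$, which is the phase of a free wave in $v$. Fix $\beta\in C_c^\infty(-1,1)$ with $0\le\beta\le1$ and $\beta=1$ on $[-\frac12,\frac12]$. Put
\[
w_1(y)=-F\Big(\frac{y}{1-c_1/c_2}\Big),\qquad w_2(y)=c_2\,\omega(N^\delta y).
\]
The \emph{pump} $\cP$ and the \emph{converter} $W$ are the Airy solutions with
\[
\cP|_{t=0}=-\frac{2\lambda}N\beta\Big(\frac x{3\ell}\Big)\sin2Nx,\qquad W|_{t=0}=2N^{-2}\sum_{j=1}^2w_j(x)\cos\eta_jNx .
\]
We write $\cU=\cP+W$. The Airy solution with data $b(x)e^{ipNx}$ is
\[
b^t(x+3p^2N^2t)\,e^{i(pNx+p^3N^3t)},\qquad b^t=\exp\big(-t(3ipN\p^2+\p^3)\big)b .
\]
For the envelope of the pump, the exponent is $O(N^{-\ve})$ on $J$. For $b=w_j$ it is $O(N^{-1/2+2\delta})$ when $|t|\le t_+$. In these ranges we may replace the exponential by a Taylor polynomial, with an error below any prescribed power of $N$. This replacement does not enlarge the support of $b$, and it does not change $b$ on an open set where $b$ is constant.

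By Plancherel's theorem, for $|t|\le3$ we also have
\[
\|y^i\p^jb^t\|_{L^2}\lesssim\begin{cases}\ell^{1/2+i-j}&\text{for the pump},\\ N^{(j+1)\delta}(N^\delta+|t|N^{1+\delta})^i&\text{for the converter}.\end{cases}
\]
In particular $w_j^t(y)$ is negligible where $|y|\ge N^2|t|\ge\ell$. Let $\cP^+$ be the part of $\cP$ with positive frequencies. We record the following consequences, for $0\le s\le1$:
\begin{gather}
\la x/N^2\ra^i|\p_x^j\cU|\lesssim N^{j-1/2}\ \ (|t|\le3),\qquad\|\cU\|_{H^s}\lesssim N^{s-3/4+\ve}\log N+N^{-1/2},\label{U}\\
\|\widehat\cP(t)\|_{L^1_\xi}\lesssim\lambda/N,\qquad\|\cP_x^+\|_{L^\infty}\le2\lambda(1+CN^{-\ve}),\qquad\|W_x\|_{L^\infty}\lesssim1\quad(t\in J).\label{P}
\end{gather}
Moreover $\zeta\,\cU(t_+)$ is negligible in $H^1$.

\subsection{The wave in $v$}

\begin{proposition}\label{step}
For large $N$ there is a real $F_N\in C_c^\infty(N,N^3)$, independent of $F$ and $V$, with $|\p^jF_N|\lesssim N^j$ and $\|F_N'\|_{L^2}\ge1$, that has the following property. For $F,V$ as in \eqref{input} there is a real smooth function $z$ on $\R\times J$ such that
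\begin{itemize}
\item[(a)] $\|\cL_4z+\p_x((V+\cU)z)\|_{L^2_x}\le N^{-M}$ on $J$;
\item[(b)] $|z|+N^{-1}|z_x|\lesssim e^{\lambda t}$, and $z(t)$ is supported in an interval of length $O(\ell)$;
\item[(c)] $\|z(t_-)-N^{-A}F_N'\|_{L^2}\le N^{-M}$;
\item[(d)] $\|\zeta z(t_+)-N^{-D}F'\|_{L^2}\lesssim N^{-D-\delta/2}$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1: amplification.}
Let $y=x+12N^2t$. On $|y|\le\ell$ the pump equals $\cP^0=-2\lambda N^{-1}\sin2\theta$ up to a negligible error. We look for an approximate solution of $\cL_4z+\p_x(\cP^0z)=0$ as a finite sum
\[
z^0=\sum_{m\text{ odd}}b_m(y,t)e^{im\theta},\qquad b_{-m}=\overline{b_m}.
\]
The coefficient of $e^{im\theta}$ in the equation is
\[
\big[4iN^3(m-m^3)+\p_t+12N^2(1-m^2)\p_y+12imN\p_y^2+4\p_y^3\big]b_m+\lambda(iN^{-1}\p_y-m)(b_{m-2}-b_{m+2}).
\]
Its \emph{principal part} is $4iN^3(m-m^3)b_m$ for $m\ne\pm1$, and $\p_tb_{\pm1}-\lambda b_{\mp1}$ for $m=\pm1$. Say that a family $(b_m)$ has \emph{size} $S$ if it is supported in $|y|\le\ell$ and, on $J$,
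\[
|\p_y^i\p_t^jb_m|\lesssim S\ell^{-i}\lambda^je^{\lambda t},
\]
with an additional factor $N^{-1}$ when $m\ne\pm1$.

Apply the non-principal part to a family of size $S$. The result obeys the displayed bound with $S$ in the modes $\pm1$, and with $N^{1/2}S$ in the other modes. Now invert the principal part, with zero data at $t_-$ in the modes $\pm1$. In those modes the propagator has norm $e^{\lambda(t-t')}$, so we gain $|J|\lesssim N^{-\ve}$; time derivatives are bounded by the equation, since $\lambda N^{-\ve}\ge1$. In the other modes we gain $N^{-3}$. We thus obtain a family of size $N^{-\ve}S$.

Start with $b_{\pm1}=\frac12e^{\lambda t}\beta(y/\ell)$, which is annihilated by the principal part, and add finitely many such corrections. This gives $z^0$ with residual $O(N^{-M-1})$ in $L^2_x$, and
\begin{equation}\label{z0}
z^0=e^{\lambda t}\beta(y/\ell)\cos\theta+\text{a family of size }N^{-\ve}.
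\end{equation}
At $t=t_-$ define
\[
F_N=N^A\sum_me^{im\theta}\sum_{i<i_0}(-1)^i(imN)^{-i-1}\p_y^ib_m .
\]
For large $i_0$ we have $\|F_N'-N^Az^0(t_-)\|_{L^2}\le N^{-M}$. The function $F_N$ is supported in $|x-12N^{2-\ve}|\le\ell$, and $\|F_N'\|_{L^2}\sim N^{1/4}$. So $F_N$ has the stated properties.

Put $\sigma=N^2t$. For $\sigma\le-\ell$, the support of $z^0$ lies in $\{x\ge11\ell\}$ and in $\{x+c_j\sigma\ge3|\sigma|\}$. There $V$ and $W$ are negligible. We take $z=z^0$ for these times, and then (a)--(c) hold there.

\smallskip\noindent\textbf{Step 2: conversion.}
Now let $-\ell\le\sigma\le30\ell$, so that $e^{\lambda t}\sim1$. For $n\in\mathbb Z^2$, a \emph{term in the mode $n$} is a function $b(x,\sigma)e^{i(n_1\theta_1+n_2\theta_2)}$. It has \emph{order} $\mu$ if all derivatives of $b$ in $(x,\sigma)$ satisfy $|\p^jb|\lesssim N^{\mu+j\delta}$. Let $e_1,e_2$ be the standard basis and $e=e_1+e_2$. Then $z^0$ is a sum of terms of order $0$ whose modes are odd multiples of $e$.

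Replace $V$ by $\beta(x/\ell)V$, and the envelopes in $\cU$ by Taylor polynomials of high degree. Up to an error below any prescribed power of $N$, this turns $V+\cU$ into a sum of terms with the following amplitudes $U_n$.
\begin{itemize}
\item $U_0$ has order $0$ and is supported in $|x|\le\ell$.
\item $U_{\pm2e}$ has order $0$ and is supported in $|x+12\sigma|\le3\ell$. These two terms add up to $\cP^0$ on the support of $z^0$.
\item $U_{\pm e_j}$ has order $-2$ and is supported in $|x+c_j\sigma|\le2N^\delta$. It equals $N^{-2}w_j(x+c_j\sigma)$ up to order $-2-\frac13$.
\end{itemize}
Put $p=n_1\eta_1+n_2\eta_2$ and $q=n_1\eta_1^3+n_2\eta_2^3$. After division by $N^2$, the equation in the mode $n$ reads
\begin{equation}\label{mode}
\big[iN(q-4p^3)+\p_\sigma-12p^2\p_x+12ipN^{-1}\p_x^2+4N^{-2}\p_x^3\big]b_n+N^{-2}(ipN+\p_x)\sum_{n'}U_{n'}b_{n-n'}=0 .
\end{equation}

Call $n$ \emph{resonant} if $q=4p^3$. The only resonant modes are $0$ and $\pm e$. To see this, let $p'$ be the Galois conjugate of $p$. Since $\eta_j^3=2\eta_j+1$, resonance means $4p^3=3p+p'$, and then also $4p'^3=3p'+p$. Considering the larger of $|p|,|p'|$, we find that both are at most $1$. For $n\ne0$ the product $pp'$ is a nonzero integer. Hence $p=\pm1$, that is, $n=\pm e$.

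Write the operator in \eqref{mode} as $\mathcal T+\mathcal R$. Here $\mathcal T=iN(q-4p^3)$ on non-resonant modes, and $\mathcal T=\p_\sigma-12p^2\p_x$ on resonant modes, where we invert it with zero data at $\sigma=-\ell$. Let $\mathcal R'$ be the part of $\mathcal R$ that contains $U_0$ or $U_{\pm e_j}$. Define
\[
z^1=-\mathcal T^{-1}\mathcal R'z^0,\qquad z^{k+1}=-\mathcal T^{-1}\mathcal Rz^k,\qquad z=z^0+z^1+\dots+z^{k_0}.
\]
For $\sigma\le-\ell/2$ we have $\mathcal R'z^0=0$ by the supports. So $z=z^0$ there, and $z$ is smooth on $\R\times J$. It is real because the construction commutes with complex conjugation.

A step of this iteration that ends in a non-resonant mode changes the order by at most $-1+\delta$. A step that ends in a resonant mode changes it by at most $(-1+2\delta)+\frac12$, where $\frac12$ comes from the integration in $\sigma$. So every step lowers the order by at least $\frac13$. All terms are supported in $|x|\lesssim\ell$. Up to the errors already made, the residual of $z$ is $N^2\mathcal Rz^{k_0}$. Thus (a) and (b) hold if $k_0$ is large.

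\smallskip\noindent\textbf{Step 3: the output.}
Every term in a nonzero mode is supported in $\Sigma=\{x\le20\ell-\sigma\}$. Indeed, this is true of $z^0$ and of each $U_n$ with $n\ne0$, and it is preserved by transport to the left with speed $12$. At $\sigma=30\ell$ the function $\zeta$ vanishes on $\Sigma$. So only the zero mode matters in (d).

Expand $z^k$ into chains of $k$ steps, and follow the mode modulo $2$. It starts at $(1,1)$ and changes only at a \emph{converter step}, that is, a multiplication by some $U_{\pm e_j}$. The first converter step ends in a non-resonant mode, so it lowers the order by $4$. A chain that ends at $n=0$ has a later converter step at which it first reaches the class $(0,0)$. If this step ends in a non-resonant mode, it lowers the order by $4$. If it ends at $n=0$, it lowers the order by $4-2\delta$, because for fixed $x$ the integration in $\sigma$ is over an interval of length $O(N^\delta)$.

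So the zero mode of $z^1$ vanishes, and that of $z^k$ has order $-8+2\delta-(k-2)/3$. For $k\ge3$ its $L^2$ norm is $\lesssim N^{-8+2\delta-1/12}\le N^{-D-\delta/2}$, since $\delta\le\frac1{100}$.

For $k=2$ there are four chains, $\pm e\to\pm e_j\to0$ with $j=1,2$. Their sources contain both converter waves, so they are supported in $|x|+|\sigma|\lesssim N^\delta$. There the amplitudes of $z^0$ in the modes $\pm e$ equal $\frac12$ up to order $-\ve$, by \eqref{z0}. Replace these amplitudes by $\frac12$, replace $U_{\pm e_j}$ by its leading term, and drop $\p_x$ against $ipN$ in the first step. The error has order $-8+2\delta-\ve$, so it is $O(N^{-D-\delta/2})$ in $L^2$.

By \eqref{mode}, the amplitude in the mode $\pm e_j$ is now $N^{-4}w_i(x+c_i\sigma)/(6\eta_j^2)$, where $\{i,j\}=\{1,2\}$. By \eqref{gold}, the four coefficients $1/(6\eta_j^2)$ add up to $1$. The zero mode at $t_+$ is therefore
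\[
-N^{-8}\p_x\int w_1(x+c_1\sigma)\,w_2(x+c_2\sigma)\,d\sigma=N^{-D}\int F'\Big(x+\frac{c_1N^{-\delta}r}{c_2-c_1}\Big)\omega(r)\,dr .
\]
This differs from $N^{-D}F'$ by $O(N^{-D-\delta}K^{5/2})$ in $L^2$. Since $K^{5/2}=N^{\delta/4}$ and $\zeta F'=F'$, (d) follows.
\end{proof}

\subsection{Nonlinear stability}
The plain energy estimate allows errors to grow at the rate $2\lambda$. We need the true rate $\lambda$, and we obtain it from a corrected energy.

\begin{lemma}\label{stab}
Let $U=V+\cU$ and $0<h\le N^{-25}$. Let $(u,v)$ solve the MB system on $\R\times J$ and be smooth with values in every $H^r$. If $\|(u-U,v-hz)\|_{L^2}\le hN^{-A-10}$ at $t=t_-$, then $\|(u-U,v-hz)\|_{L^2}\lesssim hN^{-10}$ on $J$.
\end{lemma}

\begin{proof}
Put $w=u-U$, $b=hz$ and $r=v-b$. Then $\|b\|_{W^{1,\infty}}\le1$, and
\[
\cL_1w=-\p_x(2br+r^2)-\p_x(b^2),\qquad\cL_4r=-\p_x(Ur+bw+wr)-R=:G,
\]
where $\|R\|_{L^2}\le hN^{-M}$. Let $E_0=\frac12\|w\|_{L^2}^2+\|r\|_{L^2}^2$. The cubic terms in $(w,r)$ cancel, and
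\[
E_0'=-\int U_xr^2-2\int b_xwr-\int w\,\p_x(b^2)-2\int rR .
\]
We have $\|(V+W)_x\|_{L^\infty}\lesssim K$. For the pump, write
\[
\int\cP_xr^2=\frac1{4\pi^2}\iint i\xi\,\widehat\cP(\xi)\,\widehat r(\xi_1)\,\widehat r(\xi_2)\,d\xi_1d\xi_2,\qquad\xi=-\xi_1-\xi_2 .
\]
The region $\xi_1\xi_2>0$ contributes $2\operatorname{Re}\int\overline{\cP_x^+}\,(r^+)^2$. Since $\|r^+\|_{L^2}^2=\frac12\|r\|_{L^2}^2$, this is at most $2\lambda(1+CN^{-\ve})E_0$ in absolute value, by \eqref{P}. The region $|\xi_1|+|\xi_2|<1$ contributes $O(E_0)$. On the remaining region $\Omega=\{\xi_1\xi_2<0,\ |\xi_1-\xi_2|\ge1\}$ we use the real correction
\[
Q=-\frac1{4\pi^2}\iint_\Omega\frac{\widehat\cP(\xi)\,\widehat r(\xi_1)\,\widehat r(\xi_2)}{3(\xi_1-\xi_2)^2}\,d\xi_1d\xi_2,\qquad|Q|\lesssim\frac\lambda NE_0 .
\]
By \eqref{res}, $\xi^3+4\xi_1^3+4\xi_2^3=-3\xi(\xi_1-\xi_2)^2$. So the linear part of $Q'$ cancels the contribution of $\Omega$ to $E_0'$. On $\Omega$ we have $|\xi_1-\xi_2|\gtrsim\la\xi_1\ra$, so the rest of $Q'$ is $O(\|\widehat\cP\|_{L^1}\|r\|_{L^2}\|G\|_{H^{-2}})$. As long as $E_0\le1$, the embedding $L^1\subset H^{-1}$ gives $\|G\|_{H^{-2}}\lesssim E_0^{1/2}+\|R\|_{L^2}$.

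The numbers $K$, $\lambda N^{-\ve}$ and $\lambda^2/N$ are all $O(N^\ve)$. Using Proposition \ref{step}(b) for $\p_x(b^2)$, we see that $E=E_0+Q$ satisfies
\[
E'\le(2\lambda+CN^\ve)E+CE^{1/2}\big(hN^{-M}+h^2N^{5/4}e^{2\lambda t}\big).
\]
Since $N^\ve|J|\le2$, Gronwall's inequality gives
\[
E(t)^{1/2}\lesssim e^{\lambda t}\big(N^AE(t_-)^{1/2}+hN^{A-M}+h^2N^{5/4}\big)\lesssim hN^{-10}.
\]
By continuity, $E_0\le1$ holds throughout $J$.
\end{proof}

\section{Proof of non-uniqueness}\label{s:nonu}

We keep $\alpha=4$. We first run the cascade without regard to boundary conditions, and then impose them by a correction that decays exponentially in $x$. Fix $s_1$ with $\max\{s,\frac12\}<s_1<\frac34$, and take $\ve=\min\{\frac1{10},\frac12(\frac34-s_1)\}$.

We use that the MB system on the line with $\alpha=4$ is globally well-posed in $H^r(\R)^2$ for every $r\ge1$ (see \cite{YZ} and the introduction of \cite{Y}). In particular, data that belong to every $H^r$ give global solutions with the same property.

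\subsection{The cascade}
Let $N_1$ be large, and put
\[
N_{k+1}=N_k^{30/\delta},\qquad h_k=\prod_{j\le k}N_j^{-25}.
\]
Then $h_k\ge N_k^{-50}$, and for $k\ge2$
\begin{equation}\label{match}
N_k^{\delta/10}=N_{k-1}^3,\qquad N_k^{-\delta/2}=N_{k-1}^{-15},\qquad h_kN_k^{-D}=h_{k-1}N_{k-1}^{-A}.
\end{equation}
Choose times $t_k\downarrow0$ such that $I_k=[t_{k+1},t_k]$ is a translate of the interval $J$ for $N=N_k$. For large $N_1$ we have $t_1<T$. Put $I_0=[t_1,3]$.

Apply Section \ref{s:step} on $I_k$, successively for $k=1,2,\dots$, with
\[
N=N_k,\qquad F=F_{N_{k-1}},\qquad V=U^{k-1}:=\sum_{j<k}\cU_j ,
\]
and with $F=V=0$ for $k=1$. Call the resulting functions $\cU_k$ and $z_k$. The bounds for $F_N$ do not depend on the input. So by \eqref{U} and \eqref{match}, condition \eqref{input} holds with constants independent of $k$. Also $\sum_k\|\cU_k\|_{H^{s_1}}\to0$ as $N_1\to\infty$.

Fix $n\ge2$. We define $(u^n,v^n)$ on $\R\times[t_{n+1},3]$ as follows. It starts from $(U^n,h_nz_n)$ at time $t_{n+1}$, and it solves the MB system inside each of $I_n,\dots,I_0$. At each time $t_k$, $1\le k\le n$, we subtract from it
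\begin{equation}\label{jump}
(1-\zeta)\,(\cU_k,\ h_kz_k)(t_k).
\end{equation}
These jumps are supported in $x\le-1$. So the restriction of $(u^n,v^n)$ to $x\ge0$ is continuous in time in every $H^r(\R^+)$. By the equations, it is a regular solution of \eqref{MB}. On $I_k$ write $w=u^n-U^k$ and $v=v^n$.

\smallskip\noindent\textbf{The $L^2$ estimate.}
We claim that for $1\le k\le n$,
\begin{equation}\label{ind}
\|(w,v-h_kz_k)\|_{L^2}\le h_kN_k^{-A-10}\qquad\text{at the left end of }I_k .
\end{equation}
For $k=n$ the left side is zero. Assume \eqref{ind} for some $k\ge2$. By Lemma \ref{stab}, the error on $I_k$ is $O(h_kN_k^{-10})$. After the jump, the solution at time $t_k$ is this error plus $(U^{k-1}+\zeta\cU_k,\ \zeta h_kz_k)$. Now use Proposition \ref{step}(d) at level $k$, Proposition \ref{step}(c) at level $k-1$, and \eqref{match}. The new error is at most
\[
Ch_kN_k^{-10}+N_k^{-M}+Ch_kN_k^{-D-\delta/2}+h_{k-1}N_{k-1}^{-M}\le Ch_{k-1}N_{k-1}^{-A-15}.
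\]
This proves \eqref{ind} when $N_1$ is large. It follows that $\|(w,v)\|_{L^2}\lesssim h_kN_k^{1/4}$ on $I_k$, and that
\begin{equation}\label{lower}
\int v^n(t_2)\,F_{N_1}'\,dx\ge\tfrac12h_1N_1^{-A}\|F_{N_1}'\|_{L^2}\qquad\text{for all }n .
\end{equation}

\smallskip\noindent\textbf{The $H^1$ estimate.}
Let $\varpi=2+\tanh x$. On $I_k$ we have $w_t=\p_x\mu_1$ and $v_t=\p_x\mu_2$, where $\mu_1=-w_{xx}-v^2$ and $\mu_2=-4v_{xx}-u^nv$. Integration by parts gives
\begin{align*}
\frac d{dt}\int\varpi\big(\tfrac12w_x^2+4v_x^2-u^nv^2\big)=&-\int\varpi'\big(\tfrac12\mu_1^2+\mu_2^2-w_{xx}\mu_1-8v_{xx}\mu_2\big)\\
&+\int\varpi''(w_x\mu_1+8v_x\mu_2)-\int\varpi\,U^k_t\,v^2 .
\end{align*}
The leading part of the first integrand on the right is $\frac32w_{xx}^2+48v_{xx}^2$. Moreover $|\varpi''|\le2\varpi'$ and $|U^k_t|\lesssim N_k^3$. Let $Y=\|(w,v)\|_{H^1}^2$. As long as $Y\le1$, the functions $u^n$ and $v$ are bounded, and the right side is at most
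\[
-\int\varpi'(w_{xx}^2+v_{xx}^2)+CY+CN_k^3\|v\|_{L^2}^2 .
\]
Suppose that $Y\le h_k^2N_k^4$ at the left end of $I_k$, as is true for $k=n$. Then Gronwall's inequality and the $L^2$ estimate give
\begin{equation}\label{H1}
\sup_{I_k}Y+\int_{I_k}\int\varpi'(w_{xx}^2+v_{xx}^2)\,dx\,dt\le Ch_k^2N_k^4 .
\end{equation}
The jump at $t_k$ changes $(w,v)$ by $(\zeta\cU_k,-(1-\zeta)h_kz_k)$, which is $O(h_kN_k^2)$ in $H^1$. Since $Ch_k^2N_k^4\le h_{k-1}^2N_{k-1}^4$, induction gives \eqref{H1} for all $1\le k\le n$. On $I_0$ we have $U^0=0$, and conservation of $\int(\frac12u^2+v^2)$ gives the same bound as on $I_1$.

Finally, $\cU_k$ satisfies Kato's smoothing estimate $\|\cU_k\|_{L^2((0,3);H^{s_1+1}(0,2))}\lesssim\|\cU_k\|_{H^{s_1}}$ \cite{Ka,KPV}. Summing over $k$, we conclude that
\begin{equation}\label{eta}
\|(u,v)\|_{L^\infty_tH^{s_1}(\R^+)}+\|(u,v)\|_{L^2_tH^{s_1+1}(0,2)}\le\eta
\end{equation}
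holds on $[t_{n+1},3]$ for $(u,v)=(u^n,v^n)$, and also for $(u,v)=(U^n,0)$. Here $\eta$ does not depend on $n$, and $\eta\to0$ as $N_1\to\infty$.

\subsection{The boundary conditions}
Let $\chi(x)$ be smooth, equal to $0$ for $x\le\frac12$ and to $1$ for $x\ge1$.

\begin{lemma}\label{bc}
Let $(u,v)$ be a regular solution of \eqref{MB} on $[0,2]$ that satisfies \eqref{eta} with $\eta$ small. Then there is a regular solution $(\tilde u,\tilde v)$ on $[0,1]$ with $B_1\tilde u=B_2\tilde v=0$ and initial data $(\chi u,\chi v)|_{t=0}$, such that
\[
\|e^x(\tilde u-\chi u,\ \tilde v-\chi v)\|_{L^\infty_tH^{s_1}(\R^+)}\lesssim\eta .
\]
If $v=0$, then $\tilde v=0$.
\end{lemma}

\begin{proof}
\emph{The linear problem.} Let $a\in\{1,4\}$, and let $B$ be a boundary operator with parameters $m,\gamma$. We construct a solution of $\cL_aq=f$, $Bq=0$, $q|_{t=0}=0$ on $\R^+\times(0,2)$ with
\begin{equation}\label{wt}
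\|e^xq\|_{C_tH^{s_1}(\R^+)}\lesssim\|e^xf\|_{L^2_tH^{s_1-1}(\R^+)} .
\end{equation}
Since $|s_1-1|<\frac12$, we may extend $f$ by zero. Let $q_1$ be the forward Duhamel integral of $f$ on the line, and let $\kappa$ be a large constant. The function $y=e^{x-\kappa t}q_1$ solves an equation with right side $e^{x-\kappa t}f$ and symbol
\[
\Delta=i(\tau-a\xi^3+3a\xi)+3a\xi^2+\kappa-a .
\]
Since $\operatorname{Re}\Delta\sim\la\xi\ra^2$, the energy estimate gives \eqref{wt} for $q_1$. For $j=0,1$,
\[
\int\la\xi\ra^{2(j+1-s_1)}|\Delta|^{-2}d\xi\lesssim\la\tau\ra^{-2(s_1+1-j)/3}.
\]
Indeed, for large $|\tau|$ let $\xi_0$ be the real zero of $\operatorname{Im}\Delta$. Then $|\Delta|\gtrsim\xi^2\la\xi-\xi_0\ra$ for $|\xi-\xi_0|\le|\xi_0|/2$, and $|\Delta|\gtrsim|\tau|+|\xi|^3$ elsewhere. By Cauchy--Schwarz, $h=e^{-\kappa t}Bq_1$ is bounded in $H^{(s_1+1-m)/3}(\R)$ by the right side of \eqref{wt}. It is supported in $t\ge0$. Put
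\[
q=q_1-\frac1{2\pi}\int e^{(\kappa+i\tau)t-\rho x}\,\frac{\widehat h(\tau)}{(\gamma-\rho)^m}\,d\tau,\qquad\rho=\Big(\frac{\kappa+i\tau}a\Big)^{1/3}.
\]
For large $\kappa$ we have $\operatorname{Re}\rho\ge2+2|\gamma|$ on $\operatorname{Im}\tau\le0$. So the integral vanishes for $t\le0$, and Lemma \ref{layer}, applied with $\rho-1$, gives \eqref{wt}. The map $f\mapsto q$ is causal and commutes with time translations.

\emph{The nonlinear problem.} The pair $(\bar u,\bar v)=(\chi u,\chi v)$ solves \eqref{MB} with errors $f_1,f_2$ supported in $\frac12\le x\le1$. By \eqref{eta}, the errors are $O(\eta)$ in $L^2_tH^{s_1-1}$.

We may assume that $f_1,f_2$ vanish to infinite order at $t=0$. To arrange this, use Borel's lemma to add to $(\bar u,\bar v)$ a smooth pair supported in $\frac12\le x\le1$, vanishing at $t=0$, whose Taylor series in $t$ is dictated by the equations. If this pair is cut off to a short enough time interval, it changes $\bar u,\bar v$ and $f_1,f_2$ by less than $\eta$ in the above norms.

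We seek $(\tilde u,\tilde v)=(\bar u+p,\bar v+q)$, where $p,q$ have zero initial and boundary data and
\[
\cL_1p=-f_1-\p_x(2\bar vq+q^2),\qquad\cL_4q=-f_2-\p_x(\bar uq+\bar vp+pq).
\]
Since $H^{s_1}(\R^+)$ is an algebra, \eqref{wt} makes this a contraction on a ball of radius $C\eta$ in the norm $\|e^x(p,q)\|_{C_tH^{s_1}}$. If $v=0$, then $\bar v=f_2=0$, and so $q=0$.

For regularity, extend $f_1,f_2$ by zero to $t<0$, and extend $\bar u,\bar v$ smoothly with norm $O(\eta)$. Translating these four functions in time translates the fixed point. The translates depend smoothly on the shift, so by the implicit function theorem $e^x(p,q)$ is smooth in $t$ with values in $H^{s_1}$. The equations then give all derivatives in $x$.
\end{proof}

\subsection{Proof of Theorem \ref{nonu}}
Shift the time in $(U^n,0)$ and $(u^n,v^n)$ so that $t_{n+1}$ becomes $0$, and apply Lemma \ref{bc} to both. We obtain two sequences of regular solutions on $[0,T]$ with zero boundary data. Their initial data are
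\[
\big(\chi U^n(t_{n+1}),\ 0\big)\qquad\text{and}\qquad\big(\chi U^n(t_{n+1}),\ \chi h_nz_n(t_{n+1})\big).
\]
Both converge in $H^{s_1}(\R^+)^2$ to $(u_0,0)$, where $u_0=\chi\sum_k\cU_k(0)$. This datum is as small as we wish when $N_1$ is large.

Both sequences are bounded in $L^\infty_tH^{s_1}(\R^+)$, and their time derivatives are bounded in $L^\infty_tH^{s_1-3}(\R^+)$. Along a subsequence they converge locally uniformly on $[0,\infty)\times[0,T]$. The limits obey the same bounds, so they belong to $C([0,T];H^r(\R^+))$ for all $r<s_1$. They solve \eqref{MB} with initial data $(u_0,0)$. After integration against a test function of $t$, the equations bound both sequences in $H^{s_1+2}(\R^+)$. So the boundary conditions pass to the limit in the sense of distributions on $(0,T)$.

In the first sequence the second component is zero. In the second, it differs from $v^n$ by $O(e^{-N_1})$ in $L^2(N_1,\infty)$, and this interval contains the support of $F_{N_1}$. For large $N_1$ this difference is much smaller than $h_1N_1^{-A}=N_1^{-A-25}$. By \eqref{lower}, the second limit satisfies $v(t_2)\ne0$. The two solutions are therefore different, and no solution map is continuous at $(u_0,0,0,0)$. \qed

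\end{document}
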